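\documentclass{conm-p-l}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Chaos over Unbounded Domains]
{Chaos and Recurrence in Sobolev Spaces over Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35, 37}

\begin{abstract}
Y. C. Li proposed that nonlinear wave equations have no chaos in Sobolev spaces over unbounded
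domains. We disprove this. In every dimension $n\geq 2$, the focusing logarithmic Schr\"odinger
equation has a horseshoe in the Schwartz class at every mass, every nonzero angular momentum and
every sufficiently large energy. On the line, any periodic modulation of the nonlinearity creates
a horseshoe. Consequently, in every dimension the cubic equation has chaos in $H^s(\R^n)$ under
local Hamiltonian perturbations of arbitrarily small H\"older norm.
\end{abstract}

\maketitle

{\bf A wave in a bounded domain cannot escape, so it keeps returning to states that it has
nearly visited before. A wave in the whole space can travel away or disperse. This suggests that
a wave which decays at infinity cannot be chaotic unless it is held by walls or by a trap, or is
damped and driven. Here we show that a standard conservative wave equation is chaotic without any
of these. The chaotic solutions are single rotating wave packets which stretch into a long
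filament and contract again, forever. Each contraction transfers a little energy to or from the
oscillation across the filament, and the duration of the next stretching is extremely sensitive
to the amount transferred. Recurrence and sensitive dependence on initial data then occur
together, although the waves decay faster than any exponential.}

\section{Introduction}

In \cite{Li09}, Li proved that every $H^1$ solution of the cubic nonlinear Schr\"odinger equation
(NLS) on the circle returns infinitely often to an arbitrarily small $L^2$ ball. On the line he
observed that traveling solitons never return. He concluded that perturbations of the NLS should
have no chaos in $H^1(\R)$, and that the same should hold for general nonlinear wave equations in
$H^s(\R^n)$. Standing waves and breathers are recurrent, so the real question is whether
recurrence can coexist with sensitive dependence on initial data.

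The rigorous constructions of chaos for NLS type equations that we know of leave this question
open. The horseshoes of \cite{Li99} are for a damped and driven equation on the circle. The
space-time chaos of \cite{TZ10} is dissipative and does not decay at infinity. The Hamiltonian
solutions of \cite{GGMP21} live on a torus and follow a chaotic model for a finite time.

We show that Bernoulli shift dynamics does occur in $H^s(\R^n)$, for all time. For $n\geq2$ the
equation is scalar, local, autonomous, Hamiltonian and translation invariant (Theorem
\ref{main}). We then treat the line (Theorem \ref{line}) and the perturbed cubic NLS (Theorem
\ref{cubic}). Our nonlinearities are H\"older continuous of every order less than one, but they
are not Lipschitz at zero amplitude. Nothing is claimed for nonlinearities that are smooth there.

\section{Chaos for Unbounded Domain Problem}

Our example is the focusing logarithmic NLS of Bia\l ynicki-Birula and Mycielski \cite{BM76},
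\begin{equation}
2iq_t+\Delta q+q\log|q|^2=0,\qquad x\in\R^n .
\label{LNLS}
\end{equation}
(Complex conjugation and a rescaling of time give the sign convention of \cite{Li09}.) Its
Hamiltonian form is
\[
2iq_t=\frac{\dl\cE}{\dl\bar q},\qquad
\cE=\int_{\R^n}\big[|\nabla q|^2-|q|^2(\log|q|^2-1)\big]dx .
\]
It has a unique global solution for each datum in
$W=\{q\in H^1(\R^n) : |q|^2\log|q|^2\in L^1\}$ \cite{CH80}. Let $F^t$ be the evolution operator.
The mass and the angular momentum matrix are
\[
M=\int|q|^2dx,\qquad L_{jk}=\im\int\bar q\,(x_j\partial_k-x_k\partial_j)q\,dx .
\]

Because of the phase and rotation symmetries, the chaos is tubular in the sense of \cite{Li09}:
the shift acts on a Cantor set of tori. Let $G$ be a torus of such symmetries, and let $\sigma$
be the shift on $\{0,1\}^{\Z}$. We call a compact subset $\cK$ of the Schwartz space
$\mathcal S(\R^n)$ a \emph{tubular horseshoe} if there are pairwise disjoint $G$-orbits $\cT_\om$
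and times $\tau(\om)>0$, both continuous in $\om\in\{0,1\}^{\Z}$, such that
\[
F^{\tau(\om)}\cT_\om=\cT_{\sigma\om},\qquad
\cK=\bigcup_\om\ \bigcup_{0\leq t\leq\tau(\om)}F^t\cT_\om .
\]

\begin{theorem}
Let $n\geq2$, $M>0$, and let $L\neq0$ be a real antisymmetric $n\times n$ matrix. For every
sufficiently large $\cE$, equation \eqref{LNLS} has a tubular horseshoe $\cK$ consisting of
Gaussians with mass $M$, angular momentum $L$ and energy $\cE$. In every $H^s(\R^n)$, $s\geq0$:
\begin{enumerate}
\item the flow on $\cK$ has positive topological entropy;
\item the flow on $\cK$ has sensitive dependence on initial data;
\item quasi-periodic solutions, which return arbitrarily close to their own initial points, are
dense in $\cK$.
\end{enumerate}
\label{main}
\end{theorem}

In words, any amount of rotation produces chaos once the energy is high enough. The closest
earlier results are in \cite{BM76} \cite{Fe20}. They show that Gaussians remain Gaussian, that
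their widths stay bounded, and that centered Gaussians with $L=0$ are products of one dimensional
breathers, hence quasi-periodic. So the hypothesis $L\neq0$ cannot be dropped. The proof occupies
the next three sections.

\section{Gaussian Phase Spaces}

Let $\Ga=A+iY$, where $A$ and $Y$ are real symmetric and $Y>0$. As found in \cite{BM76},
$q=\exp(c+\frac i2x\cdot\Ga x)$ solves \eqref{LNLS} exactly when
\begin{equation}
\dot\Ga=-\Ga^2-Y
\label{Ric}
\end{equation}
and $\dot c=-\frac12\tr\Ga+i\re c$. Such a Gaussian is determined by $\Ga$, its mass and a phase,
and \eqref{Ric} involves neither the mass nor the phase. With $\Sigma=Y^{-1}$, Gaussian
integration gives $L=\frac M2[\Sigma,A]$ and $\cE=MH+\text{const}(n,M)$, where
\[
H=\tfrac12\tr(\bar\Ga\Sigma\Ga)-\tfrac12\log\det Y
=\tfrac12\tr(A\Sigma A+Y)-\tfrac12\log\det Y .
\]
Equation \eqref{Ric} is the Hamiltonian system $\dot\Sigma=2\,\partial H/\partial A$,
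$\dot A=-2\,\partial H/\partial\Sigma$, and $[\Sigma,A]$ is the conserved momentum that generates
rotations. The sublevel sets of $H$ are compact, so the flow is complete.

For $n=1$ we write $\Ga=\la=p/a+i/a^2$, where $a>0$ is the width. Then \eqref{Ric} reads
\[
\dot\la=X(\la):=-\la^2-\im\la,\qquad\text{that is,}\qquad \dot a=p,\quad\dot p=a^{-3}-a^{-1},
\]
and its energy is
\[
h(\la)=\tfrac12B+\log a,\qquad B=\frac{|\la|^2}{\im\la}=p^2+a^{-2}.
\]
The only equilibrium is $\la=i$, where $h=\frac12$. Each level $h=u>\frac12$ is a periodic orbit,
and the reciprocal $\nu(u)$ of its period is analytic in $u$. Away from $i$ we use smooth
coordinates $(\theta,u)\in(\R/\Z)\times(\frac12,\infty)$ in which $u=h$ and
$X=\nu(u)\partial_\theta$.

For $n=2$ we fix the value of $\ell=[\Sigma,A]_{12}$. The eigenvalues of $\Ga$ lie in the upper
half plane, and they behave as two coupled copies of this oscillator.

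\begin{lemma}
Up to rotation, the matrices $\Ga$ with the given $\ell$ and with distinct ordered eigenvalues
are parametrized by these eigenvalues $\la_1,\la_2$. Put
\[
y_j=\im\la_j,\qquad B_j=|\la_j|^2/y_j,\qquad d=\la_1-\la_2,\qquad m=y_1y_2/|d|^2 .
\]
There is an analytic function $\kappa(m)$, $m\geq0$, with $0\leq\kappa\leq4\ell^2m^2$ and
$\kappa=4\ell^2m^2(1+O(m))$, such that
\begin{gather}
\dot\la_1=X(\la_1)-f,\qquad\dot\la_2=X(\la_2)+f,\qquad f=\tfrac i2\kappa\bar d,
\label{red}\\
H=\frac{B_1+B_2}{2\gamma}-\frac12\log(\gamma y_1y_2),\qquad\gamma=1-\frac{\kappa}{4m}.
\label{redH}
\end{gather}
\end{lemma}

\begin{proof}
A complex symmetric matrix with these eigenvalues has the form
\[
\Ga=\frac{\la_1+\la_2}2I+\frac d2N,\qquad
N=\begin{pmatrix}\cos\psi&\sin\psi\\ \sin\psi&-\cos\psi\end{pmatrix},\qquad
\psi\in\mathbb C/2\pi\Z .
\]
Rotations shift $\re\psi$. Let $\beta=\im\psi$ and $\kappa=\sinh^2\beta$. From
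$\tr(N\bar N)=2\cosh2\beta$ and $[N,\bar N]_{12}=-2i\sinh2\beta$ we get
\[
\det Y=y_1y_2-\tfrac14\kappa|d|^2=\gamma y_1y_2,\qquad [A,Y]_{12}=\tfrac14|d|^2\sinh2\beta .
\]
Thus $Y>0$ exactly when $\kappa<4m$. Since $[\Sigma,A]=[A,Y]/\det Y$,
\[
\sinh2\beta=\ell\,(4m-\sinh^2\beta).
\]
The function $\sinh2\beta/(4m-\sinh^2\beta)$ increases from $-\infty$ to $\infty$ on the allowed
interval, so $\beta$ is determined by $m$. The properties of $\kappa$ follow from the implicit
function theorem and from $4\kappa(1+\kappa)=\ell^2(4m-\kappa)^2$.

The spectral projection for $\la_1$ is $\Pi=(I+N)/2$, and $\tr(\Pi\bar\Pi)=1+\kappa$. Hence
$\tr(\Pi\bar\Ga)=\bar\la_1+\kappa\bar d$, and
\[
\dot\la_1=\tr(\Pi\dot\Ga)=-\la_1^2-\frac{\la_1-\bar\la_1-\kappa\bar d}{2i}=X(\la_1)-f .
\]
Exchanging the indices gives the equation for $\la_2$. Finally, $\bar\Ga\Sigma\Ga$ is the inverse
of $\im(-\Ga^{-1})=\Ga^{-1}Y\bar\Ga^{-1}$. The latter matrix has trace $1/B_1+1/B_2$ and
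determinant $\gamma/(B_1B_2)$, which gives \eqref{redH}.
\end{proof}

\section{Kick and Twist}

Let $n=2$ and $\ell\neq0$. We put almost all of a large energy $H=E$ into $\la_1$ and keep $\la_2$
in the compact disc $D=\{h\leq2\}$. Each contraction of the first oscillator kicks the second, and
the long excursion that follows twists its phase. This is the pattern of the Sitnikov problem
\cite{Mo73}, and the kick is measured by an integral of Melnikov type.

For real $r$ and $\la\in D$ we have $|1-r\la|\geq c(1+|r|)$. Define
\[
\Phi(r,\la)=\frac{i(\im\la)^2(1-r\bar\la)}{|1-r\la|^4}=O\big((1+|r|)^{-3}\big).
\]
For a solution $z(t)\in D$ of $\dot z=X(z)$ and for $1\leq R\leq\infty$, let
\[
K_R(z)=\lim_{\eta\downarrow0}\int_{-R}^\infty dh(z(r))\left[\frac{\Phi(r,z(r))}{r+i\eta}\right]dr,
\]
where $dh$ is the real differential of $h$. By the Plemelj formula the limit exists, uniformly in
$z$, and is continuous in $z(0)$. Moreover $|K_R-K_\infty|\leq CR^{-3}$.

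\begin{lemma}
If $z(0)=i+\rho$ with $\rho$ real and small, then
$K_\infty(z)=\pi\big(1-\frac1{\sqrt2}\big)\rho+O(\rho^2)$.
\label{mel}
\end{lemma}

\begin{proof}
Write $z=i+\zeta$. Then $\dot\zeta=\im\zeta-2i\re\zeta-\zeta^2$, and $\zeta=O(\rho)$ for all time
because $h$ is conserved. The linearized flow is bounded, so
\[
\zeta(t)=\rho\cos\sqrt2t-i\sqrt2\rho\sin\sqrt2t+O\big(\rho^2(1+|t|)\big),
\]
with the same error in the first derivative. Also
\begin{gather*}
dh(i+\zeta)[v]=\re\zeta\,\re v+\tfrac12\im\zeta\,\im v+O(|\zeta|^2|v|),\\
\frac{\Phi(r,i)}{r+i0}=\pi\dl_{r=0}-\frac1{(1+r^2)^2}+i\,\text{p.v.}\frac1{r(1+r^2)^2}.
\end{gather*}
Keeping only the term linear in $\rho$ changes the factor multiplying $(r+i0)^{-1}$ by
$O(\rho^2)$ in $C^1[-1,1]$, and by $O(\rho^2r^{-2})$ for $|r|\geq1$. Therefore
\[
K_\infty=\rho\left[\pi-\int_\R\frac{\cos\sqrt2r}{(1+r^2)^2}dr
-\frac1{\sqrt2}\int_\R\frac{\sin\sqrt2r}{r(1+r^2)^2}dr\right]+O(\rho^2).
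\]
The two integrals equal $\frac\pi2(1+\sqrt2)e^{-\sqrt2}$ and
$\pi-\pi(1+\frac1{\sqrt2})e^{-\sqrt2}$, and the exponentials cancel.
\end{proof}

The positive analytic function $\Omega(u)=e^{-u}\nu(u)$ tends to $0$ as $u\to\infty$, because $a$
covers a distance of order $e^u$ at speed at most $\sqrt{2u}$. So its critical points in
$(\frac12,\infty)$ are isolated. Let $z^\pm$ be the solutions with $z^\pm(0)=i\pm\rho$. Both lie on
the level $u_0=\frac12(1+\rho^2)$. By Lemma \ref{mel} we can fix a small $\rho>0$ and a $\dl>0$
such that
\begin{equation}
\pm K_\infty(z^\pm)\geq4\dl,\qquad\Omega'(u_0)\neq0 .
\label{choice}
\end{equation}
Let $\cA$ be the annulus $|h-u_0|\leq\rho^2/4$.

From now on $a,p,B$ refer to $\la_1$. We also write
\begin{equation}
w=\frac1{\la_1}=r-i\eta,\qquad r=\frac{ap}B,\qquad\eta=\frac1B,\qquad |w|^2=a^2\eta,\qquad
m=\frac{\eta y_2}{|1-w\la_2|^2}.
\label{w}
\end{equation}
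Fix $R\geq1$. For large $E$ consider the section
\[
S=\{H=E,\ r=-R,\ \eta\leq1/E,\ \la_2\in D\}.
\]
When $r=-R$, \eqref{redH} shows that $H-\frac1{2\eta}+\frac12\log\eta$ is smooth up to $\eta=0$.
So $H=E$ has exactly one solution $\eta\leq1/E$, it is smooth in $\la_2$, and we may identify $S$
with $D$. Write the first return map to $S$ as $P(\theta,u)=(\Theta,U)$, where $\Theta-\theta\in\R$
is the total angle swept by $\la_2$. Put
\[
\mu=\frac{\ell^2}{2E^2}.
\]

\begin{proposition}
For large $E$, the map $P$ is a smooth embedding of $\cA$. There is a continuous function $u_*$ on
$\cA$ such that, uniformly as $E\to\infty$ with $R$ fixed,
\begin{align}
u_*&=u+\mu\big(K_R(z)+o(1)\big),\label{kick}\\
|U-u_*|&\leq\mu\big(CR^{-3}+o(1)\big),\label{tail}\\
\Theta-\theta&=\sqrt{2\pi}\,e^E\big(\Omega(u_*)+O(E^{-5/2})\big).\label{twist}
\end{align}
Here $z$ solves $\dot z=X(z)$ with $z(-R)=(\theta,u)$, and $C$ does not depend on $R$.
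\label{ret}
\end{proposition}

\begin{proof}
We follow an orbit from $\cA$ as long as $\la_2\in D$. The estimates below show that $h(\la_2)$
varies by $o(1)$ before the return, so this restriction is never reached.

\emph{Step 1: a priori bounds.} While $h(\la_1)\geq E/2$, the point $\la_1$ stays away from $D$.
Hence $|d|\geq c(1+|\la_1|)$ and $m\leq Cy_1(1+|\la_1|)^{-2}$. The last expression tends to zero
as $h(\la_1)\to\infty$. Since $0\leq1-\gamma\leq\ell^2m$, \eqref{redH} gives
\begin{equation}
|E-h(\la_1)-h(\la_2)|\leq Cm(1+B)\leq C .
\label{bal}
\end{equation}
The inequality $h(\la_1)\geq E/2$ holds on $S$, so by continuity $h(\la_1)=E+O(1)$ throughout. It
follows that
\begin{equation}
B\leq CE,\qquad a\leq Ce^E,\qquad |f|\leq2\ell^2m^2|d|\leq Ca^{-4}(1+|\la_1|)^{-3}.
\label{apr}
\end{equation}
In terms of $a$ and $p$, \eqref{red} reads
\begin{equation}
\dot a=p+\tfrac12a^3\im f,\qquad\dot p=a^{-3}-a^{-1}+\tfrac12a^2p\im f-a\re f .
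\label{ap}
\end{equation}
We call $a\leq E^3$ the inner zone and $a\geq E^3$ the outer zone. The section $S$ lies in the
inner zone. In that zone $B=2E+O(\log E)$. So at $a=E^3$ we have $|p|\geq\sqrt E$, and the boundary
is crossed transversally, with $\dot a$, $p$ and $r$ all of the same sign.

\emph{Step 2: the inner zone.} We have $\dot w=1+w^2y_1+w^2f$, where $|w|^2y_1=\eta$ and, by
\eqref{apr} and $a^{-2}\leq|\la_1|$, also $|w^2f|\leq C\eta$. Hence
\[
\dot r=1+O(1/E).
\]
By \eqref{w}, $|r|\leq CE^{5/2}$, so a passage through the inner zone takes time $O(E^{5/2})$. Let
$\eta_0=1/(2E)$. Then $\eta=\eta_0(1+O(E^{-1}\log E))$. Inserting \eqref{w} and
$\bar d=(1-\bar w\bar\la_2)/\bar w$ into $f=\frac i2\kappa\bar d$ gives
\begin{equation}
f=\mu\,\frac{\Phi(r,\la_2)}{r+i\eta_0}\big(1+O(E^{-1}\log E)\big).
\label{fin}
\end{equation}
In particular $f=O(1/E)$ and $\int|f|dt=O(\mu\log E)$. For any $R'\geq1$, the part $|r|\geq R'$
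contributes at most $C\mu R'^{-3}$ to this integral.

The orbit leaves the inner zone with $p>0$. Let $u_*$ be the value of $h(\la_2)$ at that moment.
It is continuous by transversality, and $u_*-u=\int dh(\la_2)[f]\,dt$. Since
$d\la_2/dr=X(\la_2)+O(1/E)$, we have $\la_2=z(r)+O(1/E)$ on any fixed interval $[-R,R']$. By
\eqref{fin},
\[
\frac{u_*-u}\mu=\int_{-R}^{R'}dh(z(r))\left[\frac{\Phi(r,z(r))}{r+i\eta_0}\right]dr
+O_{R,R'}\Big(\frac{\log^2E}E\Big)+O(R'^{-3}).
\]
Letting $E\to\infty$ and then $R'\to\infty$ proves \eqref{kick}.

\emph{Step 3: the outer zone.} By \eqref{apr} and \eqref{ap},
\[
\dot p=-a^{-1}\big(1+O(E^{-5/2})\big).
\]
Since $a$ and $p$ are bounded, the orbit re-enters the inner zone after a finite time $T$.
Meanwhile $p$ decreases from above $\sqrt E$ to below $-\sqrt E$. Using $p$ as the variable,
\[
\int|f|dt\leq C\int a^{-3}|dp|=O(E^{-8}).
\]
So $h(\la_2)=u_*+O(E^{-8})$. As $m\leq Ca^{-2}$, \eqref{bal} now gives $h(\la_1)=E-u_*+O(E^{-5})$.
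Hence $a=e^{E-u_*-p^2/2}(1+O(E^{-5}))$, and
\[
T=\big(1+O(E^{-5/2})\big)\int a\,|dp|=\sqrt{2\pi}\,e^{E-u_*}\big(1+O(E^{-5/2})\big).
\]
(For a single breather, the leading term is the period found in \cite{Fe20}.)

\emph{Step 4: the return.} At re-entry $r\leq-cE^{5/2}$. The orbit cannot leave the inner zone
while $r<0$, so it reaches $S$, and it does so transversally. Thus $P$ is a smooth embedding.
During this last stage $|r|\geq R$, so Steps 2 and 3 give \eqref{tail}. Finally,
$\dot\theta=\nu(h(\la_2))+O(|f|)$ along the orbit. Therefore
\[
\Theta-\theta=\big(\nu(u_*)+O(E^{-8})\big)T+O(E^{5/2}),
\]
which is \eqref{twist}.
\end{proof}

\section{Tubular Chaos}

We use the method of stretching along paths \cite{KY01} \cite{PZ04}. Consider rectangles
$Q=[\theta_1,\theta_2]\times[u_1,u_2]$, with $\theta_2-\theta_1<1$, on which a continuous map
$P=(\Theta,U)$ of the cylinder is defined. A \emph{crossing} of $Q$ is a path in $Q$ that joins the
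sides $\theta=\theta_1$ and $\theta=\theta_2$. For $j\in\Z$ we write $Q\xrightarrow{j}Q'$ if every
crossing of $Q$ has a subpath that $(\Theta-j,U)$ maps onto a crossing of $Q'$.

\begin{lemma}
(a) If $Q_k\xrightarrow{j_k}Q_{k+1}$ for all $k\in\Z$, there are points $\xi_k\in Q_k$ with
$(\Theta-j_k,U)(\xi_k)=\xi_{k+1}$.

(b) Suppose that $Q\xrightarrow{j}Q$ for two different $j$ and that $P$ is a smooth embedding near
$Q$. Then $P$ has a compact invariant set $\Lambda\cup P\Lambda\cup\dots\cup P^{k-1}\Lambda$ such
that $P^k|_\Lambda$ is conjugate to the shift on $\{0,1\}^{\Z}$.
\label{str}
\end{lemma}

\begin{proof}
(a) For a finite chain, take a crossing of the first rectangle and pass to subpaths repeatedly.
For the whole chain, use compactness and a diagonal argument.

(b) The two sets $\{\xi\in Q:(\Theta-j,U)(\xi)\in Q\}$ are compact and disjoint. The points whose
whole orbits stay in their union form a compact invariant set. By (a), it factors onto the shift.
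By the variational principle, it carries an ergodic measure of positive entropy.

Embed the cylinder in the sphere. Restrict $P$ to a smooth closed disc having $Q$ in its interior,
and extend this embedding to a diffeomorphism of the sphere. Now apply Katok's theorem
\cite{Ka80} \cite[Theorem S.5.9]{KM95}: if a $C^2$ diffeomorphism of a closed surface has an ergodic
measure of positive entropy, then every neighborhood of its support contains a hyperbolic invariant
set of the stated form. (Such a measure is hyperbolic by Ruelle's inequality.) We choose the
neighborhood inside the disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $n=2$, so that $\ell=2L_{12}/M\neq0$. Fix $R$ so large that $|K_R-K_\infty|\leq\dl$ and
that $CR^{-3}\leq\dl/4$ in \eqref{tail}. Let $J$ be an arc whose endpoints $\theta^\pm$ are the
angles of the two distinct points $z^\pm(-R)$, and let
\[
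Q=J\times[u_0-\dl\mu,\ u_0+\dl\mu].
\]
For large $E$, \eqref{choice} and \eqref{kick} give $\pm(u_*-u_0)\geq\dl\mu$ on the side
$\theta=\theta^\pm$. So every crossing of $Q$ has a subpath along which $u_*$ stays in
$[u_0-\dl\mu/2,\,u_0+\dl\mu/2]$ and runs from one end of this interval to the other. On this
subpath $|U-u_0|\leq\dl\mu$ by \eqref{tail}. By \eqref{twist}, the values of $\Theta$ at its ends
are
\[
\sqrt{2\pi}\,e^E\Big(\Omega(u_0)\pm\tfrac12\dl\mu\,\Omega'(u_0)+O(E^{-5/2})\Big).
\]
Since $\mu=\ell^2/(2E^2)$ and $\Omega'(u_0)\neq0$, they enclose an interval of length $ce^EE^{-2}$
that does not depend on the crossing. Hence $Q\xrightarrow{j}Q$ for at least two integers $j$, and
Lemma \ref{str}(b) applies.

Let $G=U(1)\times SO(2)$. A point of $\Lambda$ determines a $G$-orbit of Gaussians with the
prescribed invariants. Different points give different orbits, since $h(\la_1)>h(\la_2)$ fixes the
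order of the eigenvalues. These orbits are the $\cT_\om$, and $\tau(\om)$ is the time of $k$
returns. The set $\cK$ is compact in $\mathcal S$, because a Gaussian depends continuously on $\Ga$
and its phase.

The flow on $\cK/G$ is a suspension, with continuous return time, of a map of positive entropy.
This proves (1). If $\om$ is periodic and $q\in\cT_\om$, then $F^Tq\in Gq$ for some $T>0$. Since $G$
is a torus commuting with the flow, $F^tq$ is quasi-periodic. Periodic sequences are dense, which
proves (3).

For (2), note that $G$ acts isometrically on $H^s$. Choose two periodic sequences whose closed
orbits in $\cK/G$ are distinct, say at distance $3d_0$. Given $q\in\cK$, replace the far future of
its sequence by each of these two. We obtain two points arbitrarily near $q$ whose orbits are
eventually more than $2d_0$ apart. At such a time one of them is more than $d_0$ away from $F^tq$.

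Now let $n\geq3$. After a rotation, $2L/M$ is block diagonal, with $2\times2$ blocks having upper
right entries $\ell_1\neq0,\ell_2,\dots$, and with a last zero entry if $n$ is odd. Take $\Ga$ block
diagonal too. Then \eqref{Ric} decouples and $H$ is additive. In the first block use the horseshoe
just found. In a block with no angular momentum use the equilibrium $iI$. In each remaining block
use a minimizer of $H$ on $\{\ell=\ell_j\}$. At such a point $dH$ is a multiple of $d\ell$, so the
motion is a uniform rotation. The argument above now applies with
$G=U(1)\times SO(2)^{\lfloor n/2\rfloor}$.
\end{proof}

\section{Chaos on the Line}

For $n=1$ the Gaussians have one degree of freedom, and a periodic coefficient takes the place of
the second oscillator:
\begin{equation}
2iq_t+q_{xx}+g(t)\,q\log|q|^2=0 .
\label{mod}
\end{equation}
If $g$ has period $T_0$, we add $t\in\R/T_0\Z$ to the phase space and take $G=U(1)$.

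\begin{theorem}
Let $g$ be real, smooth, periodic and nonconstant, with positive mean. For every $M>0$, equation
\eqref{mod} has a tubular horseshoe of Gaussians of mass $M$ with the properties (1)--(3) of
Theorem \ref{main}. It also has a Gaussian solution of mass $M$ that is unbounded in $H^1(\R)$.
\label{line}
\end{theorem}

In particular, the modulation may be arbitrarily weak and its period is arbitrary.

\begin{proof}
By scaling $t$ and $x$ we may assume that $g$ has mean one. Let $b$ be a periodic primitive of
$g-1$. Gaussians now obey $\dot\la=-\la^2-g\im\la$, that is, $\dot a=p$ and $\dot p=a^{-3}-g/a$. Put
$u=h(\la)+b(t)\re\la$. Then
\[
\dot h=-(g-1)\re\la,\qquad|\dot u|=|b\re\dot\la|\leq C(|\la|^2+\im\la)=C(1+B)a^{-2}.
\]
Solutions are global, since $|\re\la|\leq B/2\leq C(1+h)$. Write $1/\la=w=r-i\eta$ as before. On the
section $r=-R$ with $\eta$ small, $u-\frac1{2\eta}+\frac12\log\eta$ is smooth up to $\eta=0$. So
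$\theta=(t+R)/T_0$ and $u$ are coordinates there.

Start on the section with $|u-E|\leq1$, and follow the orbit while $|h-E|\leq\sqrt E$. We use the
same two zones as in Proposition \ref{ret}. In the inner zone $\eta=\eta_0(1+O(E^{-1/2}))$, and
$\dot w=1+gw^2\im\la$ gives $\dot r=1+O(1/E)$. While $|r|\leq R$, the energy $h$ varies by
$O(\log E)$, and its total change is
\[
-\int_{-R}^R\big(g(T_0\theta+r)-1\big)\frac{r\,dr}{r^2+\eta_0^2}+o(1)=K(\theta)+O(1/R)+o(1),
\]
where
\[
K(\theta)=-\,\text{p.v.}\int_\R\frac{g(T_0\theta+r)-1}r\,dr .
\]
In the rest of the inner zone, $|u-h|\leq C/|r|$ and $|\dot u|\leq C/r^2$. In the outer zone,
$\tilde p=p+b/a$ satisfies
\[
\dot{\tilde p}=-a^{-1}\big(1+O(E^{-5/2})\big),\qquad u=\tfrac12\tilde p^{\,2}+\log a+O(a^{-2}),
\]
so that $\int|\dot u|dt\leq CE\int a^{-1}|d\tilde p|=O(E^{-3/2})$.

These bounds keep $|h-E|=O(\log E)$ until the return. Steps 3 and 4 of Proposition \ref{ret} apply
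with $\tilde p$ in place of $p$. If $u_*$ is the value of $u$ on leaving the inner zone, we obtain
\begin{gather*}
u_*=u+K(\theta)+O(1/R)+o(1),\qquad U=u_*+O(1/R)+o(1),\\
\Theta-\theta=\sqrt{2\pi}\,T_0^{-1}e^{u_*}(1+o(1)).
\end{gather*}

The $k$-th Fourier coefficient of $K$ is $-i\pi\,\mathrm{sgn}(k)$ times that of $g$. So $K$ is
nonzero and has mean zero. Choose $\theta^\pm$ and $0<\dl\leq1$ with $\pm K(\theta^\pm)\geq5\dl$. Let
$J$ be an arc with these endpoints, and let $Q_E=J\times[E-\dl,E+\dl]$. Take $R$ and then $E$ so
large that the errors in $u_*$ and $U$ are at most $\dl/2$.

Along a crossing of $Q_E$, the value $u_*$ covers $[E-3\dl,E+3\dl]$. Given $E'$ with
$|E'-E|\leq\dl$, take a subpath on which $u_*$ runs across $[E'-\dl/2,E'+\dl/2]$. There
$|U-E'|\leq\dl$, and $\Theta$ sweeps an interval of length $ce^E$ that does not depend on the
crossing. Hence $Q_E\xrightarrow{j}Q_{E'}$ for at least two integers $j$.

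With $E'=E$, Lemma \ref{str}(b) gives the horseshoe, and (1)--(3) follow as before. With
$E_k=E+|k|\dl$, Lemma \ref{str}(a) gives an orbit through all the $Q_{E_k}$. At its $k$-th return,
$\|q_x\|_{L^2}^2=MB/2=ME_k(1+o(1))$, which tends to infinity.
\end{proof}

\section{The Cubic NLS under Hamiltonian Perturbations}

We return to the equation for which the claim in \cite{Li09} was first made. Let $\chi$ be a real
smooth function with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Take $g=1$ if $n\geq2$, and
take $g$ as in Theorem \ref{line} if $n=1$. Consider
\begin{equation}
\begin{gathered}
2iq_t+\Delta q+2|q|^2q+N_\e(t,q)=0,\\
N_\e(t,q)=\chi\big(|q|^2/\e\big)\big(\e g(t)\log(|q|^2/\e)-2|q|^2\big)q .
\end{gathered}
\label{pert}
\end{equation}
The perturbation is local, Hamiltonian and translation invariant, and it is autonomous when
$n\geq2$. Since $\bar qN_\e$ is real, it conserves the $L^2$ norm, like the perturbations in
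\cite[Theorem 3.2]{Li09}.

\begin{theorem}
For every $n\geq1$ and $\e>0$, equation \eqref{pert} has a tubular horseshoe in
$\mathcal S(\R^n)$ with the properties (1)--(3) of Theorem \ref{main}. For every $0<\alpha<1$,
\[
\sup_t\|N_\e(t,\cdot)\|_{C^{0,\alpha}(\mathbb C)}=O(\e^{(3-\alpha)/2})\quad\text{as }\e\to0 .
\]
\label{cubic}
\end{theorem}

These chaotic solutions have amplitude at most $\sqrt\e$. They are not close to a soliton of order
one.

\begin{proof}
We have $N_\e(t,q)=\e^{3/2}N_1(t,q/\sqrt\e)$, and $N_1$ is compactly supported in $q$ and H\"older
continuous of every order $\alpha<1$. This gives the estimate. Put
$q=\sqrt\e\,v(\e t,\sqrt\e\,x)$. As long as $|v|\leq1$, equation \eqref{pert} becomes \eqref{LNLS}
if $n\geq2$, and \eqref{mod} with the coefficient $g(\cdot/\e)$ if $n=1$. The matrices $\Ga$ of a
horseshoe form a compact set, and their dynamics does not involve the mass. Keeping these matrices
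and taking the mass small, we have $|v|\leq1$ on the whole horseshoe.
\end{proof}

\section{Recurrence for Unbounded Domain Problem}

Finally, a single phase space over an unbounded domain can carry both our horseshoe and the
recurrence theorem of \cite{Li09} for \emph{all} data. Let $n=4$, and let $W_0\subset W$ consist of
the functions invariant under the simultaneous rotation of $(x_1,x_3)$ and $(x_2,x_4)$. The flow
\eqref{LNLS} preserves $W_0$. The Gaussians with matrix $\mathrm{diag}(\Ga,\Ga)$, where $\Ga$ is
$2\times2$, belong to $W_0$. So $W_0$ contains a tubular horseshoe.

On the other hand, every orbit in $W_0$ is precompact in $L^2(\R^4)$, by the classical arguments of
\cite{Ca83} \cite{Lio82}. Indeed,
\[
\int_{|q|>1}|q|^2\log|q|^2dx\leq C\int|q|^{5/2}dx\leq CM^{3/4}\|\nabla q\|_{L^2},
\]
so $M$ and $\cE$ bound both $\|q\|_{H^1}$ and $\int|q|^2\,|\log|q||\,dx$. A distant unit ball $B$ has
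many disjoint images under the rotations, so it carries uniformly little mass. Summing
$\|q\|_{L^3(B)}^3\leq C\|q\|_{L^2(B)}\|q\|_{H^1(B)}^2$ over such balls shows that
$\int_{|x|>R}|q|^3dx\to0$ as $R\to\infty$, uniformly in time. For $0<\dl<1$,
\[
\int_{|x|>R}|q|^2dx\leq\frac1\dl\int_{|x|>R}|q|^3dx+\frac C{|\log\dl|}.
\]
The tails are therefore uniformly small, and Rellich's theorem on balls gives precompactness. In
particular, for any $q\in W_0$ and $T>0$, infinitely many of the points $F^{kT}q$, $k\geq1$, lie in
one $L^2$ ball of arbitrarily small radius. This is the conclusion of \cite[Theorem 3.1]{Li09},
with $\R^4$ in place of the circle.

\end{document}
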